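# A short proof of the Kazhdan–Lusztig formulas for $\tilde B_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batistelli, Bingham and Plaza computed the Kazhdan–Lusztig basis of the affine Weyl group of type $\tilde B_2$ in two regions, which they call big and thick. We give a short, elementary proof of their formulas. In suitable coordinates the Bruhat intervals that govern the thick region are rectangles. Reflecting these rectangles settles that region and also gives one ray of the big region. A single Pieri rule gives the rest.

## 1. Introduction

The recursion that defines Kazhdan–Lusztig polynomials is easy to run and hard to solve. Libedinsky and Patimo [LP] solved it in type $\tilde A_2$, and Batistelli, Bingham and Plaza [BBP] solved it for most elements in type $\tilde B_2$. This paper reproves the theorems of [BBP], which we first recall.

Let $W$ be the Coxeter group on $S=\{s_0,s_1,s_2\}$ with $(s_1s_2)^4=(s_0s_2)^4=(s_0s_1)^2=1$. We write $\ell$ for the length, $\le$ for the Bruhat order, and $D_L(w)$, $D_R(w)$ for the descent sets. The Hecke algebra $\mathcal H$ has standard basis $\{H_w\}$ over $\mathbb Z[v^{\pm1}]$, with $H_s^2=(v^{-1}-v)H_s+1$, and Kazhdan–Lusztig basis $\underline H_w=\sum_x h_{x,w}H_x$. Put
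$$N_w=\sum_{x\le w}v^{\ell(w)-\ell(x)}H_x .$$
The automorphism exchanging $s_0$ and $s_1$ is denoted by $\varphi$, or by a prime. Let $t_m=s_0$ for even $m$ and $t_m=s_1$ for odd $m$.

We start with the big region. Let $\mathbb N=\{0,1,\dots\}$, $a=s_1s_2s_1$ and $b=s_0s_2s_0$. For $k,n\in\mathbb N$ put
$$\theta(2k,n)=(ab)^k a s_2\,(s_0s_2s_1s_2)^n,\qquad \theta(2k+1,n)=(ab)^{k+1}s_2\,(s_1s_2s_0s_2)^n .$$
Up to $\varphi$, the big region consists of the elements $x\theta(m,n)y$ with $x$ and $y$ as in the following table, where $t=t_m$.

| $x$ | $X$ | $y$ | $Y$ |
|---|---|---|---|
| $1$ | $1$ | $1$ | $1$ |
| $s_0$ | $\underline H_{s_0}$ | $t$ | $\underline H_t$ |
| $s_2s_0$ | $\underline H_{s_2}\underline H_{s_0}-1$ | $ts_2$ | $\underline H_t\underline H_{s_2}-1$ |
| $s_1s_2s_0$ | $\underline H_{s_1}\underline H_{s_2}\underline H_{s_0}-\underline H_{s_1}-\underline H_{s_0}$ | $ts_2t'$ | $\underline H_t\underline H_{s_2}\underline H_{t'}-\underline H_t-\underline H_{t'}$ |

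Let $\operatorname{Supp}(m,n)$ be the set of $(i,j)\in\mathbb N^2$ such that $i\le m$, $j\le n$, $i\equiv m \pmod 2$, and moreover $j\equiv n\pmod 2$ if $i=0$.

**Theorem 1.1** ([BBP]). *For $(m,n)\in\mathbb N^2$,*
$$\underline H_{\theta(m,n)}=\sum_{(i,j)\in\operatorname{Supp}(m,n)}v^{(m-i)+2(n-j)}N_{\theta(i,j)}. \tag{1.1}$$
*Moreover $\underline H_{x\theta(m,n)y}=X\,\underline H_{\theta(m,n)}\,Y$ for each of the sixteen choices of $x$ and $y$.*

For the thick region, let $x_n$ be the product of the first $n$ simple reflections in the word $ababab\cdots$. Put
$$\bar x_{3k}=s_1s_2s_0x_{3k-3},\qquad u_n=s_2x_n,\qquad e_n=s_1x_n',\qquad w_n=s_2e_n .$$
Up to $\varphi$, this region consists of the $x_n$ and $\bar x_{3k}$ (north), the $e_n$ (east), and the $w_n$ together with $s_2$ and $s_2s_1$ (west). A term involving $\theta(m,0)$ with $m<0$ is read as zero.

**Theorem 1.2** ([BBP]). *For $k\ge2$,*
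$$\underline H_{x_{3k+1}}=N_{x_{3k+1}}+vN_{x_{3k-2}}+\sum_{j=2}^{k-1}v^{j-1}\big(N_{e_{3(k-j)+1}}+N_{u_{3(k-j)+1}}\big)+v^{k-1}N_{s_1s_0}, \tag{1.2}$$
$$\underline H_{x_{3k+1}}\underline H_{s_2}=\underline H_{x_{3k+2}}, \tag{1.3}$$
$$\underline H_{x_{3k+2}}\underline H_{t_k}=\underline H_{\bar x_{3k+3}}+\underline H_{x_{3k+1}}+\underline H_{\theta(k-1,0)}+\underline H_{s_1\theta'(k-2,0)}+\underline H_{\theta(k-3,0)}, \tag{1.4}$$
$$\underline H_{x_{3k+2}}\underline H_{t_k'}=\underline H_{x_{3k+3}}+\underline H_{x_{3k+1}}+\underline H_{s_1s_2s_0\theta(k-2,0)}. \tag{1.5}$$

In [BBP], (1.4) and (1.5) are written as four cases according to the parity of $k$.

**Theorem 1.3** ([BBP, §5.2]). *For $n\ge1$ we have $\underline H_{w_n}=\underline H_{s_2}\underline H_{e_n}$. For $k\ge1$,*
$$\underline H_{e_{3k+1}}=\sum_{i=0}^k v^iN_{e_{3(k-i)+1}},\qquad \underline H_{e_{3k+2}}=N_{e_{3k+2}}+2\sum_{i=1}^kv^iN_{e_{3(k-i)+2}},$$
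$$\underline H_{e_{3k+3}}=N_{e_{3k+3}}+vN_{e'_{3k}}+\sum_{i=1}^kv^i\big(N_{e_{3(k-i)+1}}+N_{\varphi^i(s_0\theta(k-i-1,0))}\big).$$

The formulas that [BBP] conjectures for the remaining, thin, region are not considered here.

The original proof counts the elements of some twenty families of Bruhat intervals. It then proves each of a long list of product formulas by combining these counts with coefficientwise inequalities, in places using the monotonicity theorem of [BM]. Patimo and Torres [PT, §1.2] gave a second proof of (1.1). They deduce it from a general theorem on spherical Hecke algebras due to Libedinsky, Patimo and Plaza [LPP, Theorem 1.2]. Factorizations like the one in Theorem 1.1 go back to Xi [Xi]; see also [Bl], and [Xie] for other cells modulo lower terms. We know of no other proof of Theorems 1.2 and 1.3.

Our proof uses only the basic properties of the Kazhdan–Lusztig basis listed in §3.1. It needs no counting, no positivity or monotonicity theorem, and no separately computed small cases. It rests on two observations.

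1. Multiplying the sum over a lower interval $I$ by $\underline H_s$ gives the sums over $I\cup sI$ and $I\cap sI$. In the thick region $I$ is a rectangle, and both sets can be read off.
2. The induction for the thick region also produces $\underline H_{\theta(m,0)}$. The Pieri rule for the minuscule weight, solved for $\theta(m,n+1)$, then reaches every $\theta(m,n)$. The harder recurrence for the other fundamental weight, which [BBP] needs, is not required.

Several ideas are borrowed. Proving that a candidate is self-dual by means of a recurrence is the strategy of [LP] and [BBP]. The Pieri rule of Lemma 4.1 appears in [BBP, §4], as do the identities of Lemma 3.4 and the descent-set arguments for the first two of them. The antisymmetric extension and the four-term expression in the proof of Lemma 4.1 come from [LPP] and [PT]. No result of these papers is assumed.

Section 2 describes the intervals, and Section 3 computes the products we need. Section 4 proves Theorem 1.1, and Section 5 proves Theorems 1.2 and 1.3.

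## 2. Lower intervals in the Bruhat order

### 2.1. Coordinates

We use the standard alcove picture [Hu, Chapter 4]. Let $W$ act on $\mathbb R^2$ by
$$s_1(p_1,p_2)=(-p_1,p_2),\qquad s_2(p_1,p_2)=(p_2,p_1),\qquad s_0(p_1,p_2)=(p_1,2-p_2).$$
The walls are the lines $p_i\in\mathbb Z$ and $p_1\pm p_2\in2\mathbb Z$. We identify $x\in W$ with the alcove $x\Delta$, where $\Delta=\{0<p_1<p_2<1\}$. Then $\ell(x)$ is the number of walls separating $x$ from $\Delta$. The *$s$-wall* of $x$ is the wall between $x$ and $xs$, and it separates $x$ from $\Delta$ exactly when $xs<x$. Since $W$ is infinite, $D_R(x)\neq S$. The automorphism $\varphi$ acts on alcoves as the reflection $p\mapsto(1-p_2,1-p_1)$.

The vertices are the points of $\mathbb Z^2$. A vertex is *even*, *odd* or *mixed* according to the parities of its two coordinates, and every alcove has one vertex of each kind. The alcoves at a vertex form a coset $x\langle s_1,s_2\rangle$, $x\langle s_0,s_2\rangle$ or $x\langle s_0,s_1\rangle$, respectively.

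Put $\gamma=s_2s_0s_1$. Since $s_0$ commutes with $s_1$, and $s_2$ commutes with $a$ and $b$, the definitions give
$$x_{3k+1}=s_1\gamma^k,\qquad e_{3k+1}=s_0s_1\gamma^k,\qquad w_{3k+1}=\gamma^{k+1},\qquad u_{3k+4}=\theta(k,0)t_k,$$
$$x_{3k+3}=x_{3k+1}s_2t_k',\qquad \bar x_{3k+3}=x_{3k+1}s_2t_k,\qquad \theta(k,0)=x_{3k+3}s_2=s_2x_{3k+3}. \tag{2.1}$$

**Lemma 2.1.** *Let $x\in W$ and $t\in\{s_0,s_1\}$.*

- *(a) If $xt<x$, then $xs_2t'>xs_2$.*
- *(b) If $xs_2<x$, then $xs_0s_1s_2>xs_0s_1$.*
- *(c) If $y$ is one of $x_{3k+1}$, $e_{3k+1}$, $w_{3k+1}$, then $yts_2>yt$.*

*Proof.* The $t$-wall of $x$ and the $t'$-wall of $xs_2$ are parallel, and both alcoves lie between them. It suffices to check this for $x=1$, where the walls are $p_1=0,1$ for $t=s_1$ and $p_2=1,0$ for $t=s_0$. The alcove $\Delta$ cannot lie beyond both walls, which proves (a). Part (b) follows in the same way from the $s_2$-walls of $1$ and $s_0s_1$, namely $p_2-p_1=0,2$.

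The strip $\Sigma=\{0<p_1+p_2<2\}$ contains the alcoves $s_0$ and $s_1$ and is bounded by their $s_2$-walls. It is stable under $\gamma$ and $s_0s_1$, and both $\Sigma$ and $s_1\Sigma$ contain $\Delta$. So $y\Sigma$ contains both $yt$ and $\Delta$, and one of its boundary lines is the $s_2$-wall of $yt$. This proves (c). ∎

### 2.2. Rectangles

A rectangle will stand for the set of alcoves whose mixed vertex lies in it. Points on the diagonal $p_1=p_2$ are not mixed, so they may be added or removed freely. Define
$$\begin{aligned}
\mathsf E_k&=[-k,k]\times[1-k,k+1], & \mathsf W_k&=[-k,k+1]^2,\\
\mathsf U_k&=[-k,k]^2, & \mathsf X_k&=[-k,k]\times[1-k,k],\\
\mathsf G_k&=[-k,k]\times[-k,k+1], & \mathsf B_k&=[-k-1,k+1]\times[1-k,k+1],\\
\mathsf C_k&=[1-k,k-1]\times[1-k,k+1]. &&
\end{aligned}$$
For $k\geq0$ we have $\mathsf G_k=\mathsf E_k\cup\mathsf U_k$, $\mathsf X_k=\mathsf E_k\cap\mathsf U_k$ and $\mathsf U_k'=[1-k,k+1]^2$. Also $\mathsf U_0=\mathsf X_0=\mathsf W_{-1}=\emptyset$ and $\mathsf B_0=\mathsf E_0=\langle s_0,s_1\rangle$.

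The reflection $s_1$ negates the first factor of a rectangle, $s_0$ reflects the second factor about $1$, and $s_2$ swaps the factors. This gives the following table, in which rows 1–5 hold for $k\ge0$ and rows 6–7 for $k\ge1$.

| row | $I$ | $s$ | $I\cup sI$ | $I\cap sI$ |
|---|---|---|---|---|
| 1 | $\mathsf E_k$ | $s_2$ | $\mathsf W_k$ | $\mathsf W_{k-1}$ |
| 2 | $\mathsf W_k$ | $s_1$ | $\mathsf X_{k+1}$ | $\mathsf G_k$ |
| 3 | $\mathsf X_{k+1}$ | $s_2$ | $\mathsf U_{k+1}$ | $\mathsf W_k$ |
| 4 | $\mathsf G_k$ | $s_2$ | $\mathsf W_k$ | $\mathsf U_k$ |
| 5 | $\mathsf X_{k+1}$ | $s_0$ | $\mathsf E_{k+1}$ | $\mathsf B_k$ |
| 6 | $\mathsf G_{k-1}$ | $s_0$ | $\mathsf C_k$ | $\mathsf E_{k-1}$ |
| 7 | $\mathsf U_k'$ | $s_1$ | $\mathsf B_k$ | $\mathsf C_k$ |

In rows 1, 3 and 4 the union misses only diagonal corners of the stated square.

**Lemma 2.2.** *The sets $\mathsf E_k,\mathsf W_k$ $(k\ge0)$ and $\mathsf X_k,\mathsf U_k,\mathsf B_k$ $(k\ge1)$ are the lower intervals of*
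$$e_{3k+1},\quad w_{3k+1},\quad x_{3k+1},\quad u_{3k+1},\quad s_1u'_{3k+1},$$
*respectively. These elements have lengths $3k+2$, $3k+3$, $3k+1$, $3k+2$, $3k+3$, and right descent set $\{s_0,s_1\}$.*

*Proof.* If $I=[1,w]$ and $sI\ne I$, then $sw>w$ and $[1,sw]=I\cup sI$. Starting from $\mathsf E_0=[1,e_1]$, rows 1, 2 and 5 lead by strict inclusions from $\mathsf E_k$ to $\mathsf W_k$, $\mathsf X_{k+1}$ and $\mathsf E_{k+1}$. Rows 3 and 7 give the other two families in the same way. The descent sets are as stated because each interval is a union of cosets $x\langle s_0,s_1\rangle$. ∎

### 2.3. Octagons

Let $W_0=\langle s_1,s_2\rangle$, the group of signed permutations of the coordinates. Let $P$ be the lattice of even and odd vertices, and let $P^+=\{\lambda\in P: 0\le\lambda_1\le\lambda_2\}$. A double subscript $m,n$ will always abbreviate the subscript $\lambda=(m,m+2n)$. In this notation $P$ corresponds to $\mathbb Z^2$ and $P^+$ to $\mathbb N^2$.

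For $\lambda\in P$, let $\Omega_\lambda$ be the set of $p\in P$ of the same parity as $\lambda$ such that
$$\max(|p_1|,|p_2|)\le\lambda_2,\qquad |p_1|+|p_2|\le\lambda_1+\lambda_2 .$$
The same symbol denotes the set of alcoves having a vertex in $\Omega_\lambda$. Directly from the inequalities,
$$\Omega_{-1,n}=\Omega_{1,n-2},\qquad \Omega_{m,-1}=\Omega_{m-2,0},\qquad \Omega_{-1,0}=\emptyset. \tag{2.2}$$

**Lemma 2.3.** *Let $\lambda=(m,m+2n)\in P^+$. Then $\theta(m,n)$ is the unique longest element of $\Omega_\lambda$. Its length is $4+\lambda_1+2\lambda_2$, and its descent sets are $D_L=\{s_1,s_2\}$ and $D_R=\{s_2,t_m'\}$.*

*Proof.* The elements $ab$, $s_0s_2s_1s_2$ and $s_1s_2s_0s_2$ are the translations by $(-2,-2)$, $(0,2)$ and $(-2,0)$. Moreover $as_2=-\mathrm{id}$ and $abs_2\Delta=-\Delta-(1,1)$. Hence $\theta(m,n)$ is the alcove $-\Delta-\lambda$. Counting walls in the four directions gives the length
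$$(\lambda_1+1)+(\lambda_2+1)+\Big(\frac{\lambda_1+\lambda_2}2+1\Big)+\Big(\frac{\lambda_2-\lambda_1}2+1\Big).$$
This alcove is separated from $\Delta$ by the lines $p_1=0$ and $p_1=p_2$, and by its own two walls through $-\lambda$. This gives the descent sets. It follows that $\theta(m,n)$ is the longest element of the double coset formed by the alcoves with a vertex in $W_0\lambda$.

The set $\Omega_\lambda$ is the union of the corresponding double cosets for those $r\in P^+$ of the parity of $\lambda$ with $r_2\le\lambda_2$ and $r_1+r_2\le\lambda_1+\lambda_2$. Such an $r$ satisfies $r_1+2r_2<\lambda_1+2\lambda_2$ unless $r=\lambda$. ∎

**Lemma 2.4.** *Let $\lambda,r\in P^+$ and $\epsilon\in\{\pm1\}^2$. Then $r-\epsilon\in\Omega_\lambda$ if and only if $r\in\Omega_{\lambda+\epsilon}$.*

*Proof.* Put $p=r-\epsilon$. The second condition says that $p$ has the parity of $\lambda$, that $p_2\le\lambda_2$, and that $p_1+p_2\le\lambda_1+\lambda_2$. It therefore follows from the first.

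Conversely, assume the second condition. From $p_1\le p_2+2$ we get $2p_1\le2\lambda_2+2$, so $p_1\le\lambda_2$ by parity. If $p_1,p_2\ge0$ we are done. Otherwise one coordinate of $p$ is $-1$ and the other lies in $[-1,\lambda_2]$. Then $\lambda$ is odd, so $1\le\lambda_1\le\lambda_2$, and again $p\in\Omega_\lambda$. ∎

## 3. Multiplication formulas

### 3.1. Background

Put $q=v^{-2}$ and $T_x=v^{-\ell(x)}H_x$. For finite $I\subset W$ put $T_I=\sum_{x\in I}T_x$. Then $\underline H_s=v(1+T_s)$, $T_s^2=(q-1)T_s+q$ and $N_w=v^{\ell(w)}T_{[1,w]}$. Let $\mu(x,w)$ be the coefficient of $v$ in $h_{x,w}$.

An element of $\mathcal H$ is *self-dual* if it is fixed by the ring involution with $v\mapsto v^{-1}$ and $H_x\mapsto H_{x^{-1}}^{-1}$. We use the following standard facts [KL, §§1–2], in the normalization of [So, §2].

- **(K1)** $\underline H_w$ is the only self-dual element of $H_w+\sum_xv\mathbb Z[v]H_x$.
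- **(K2)** If $ws>w$, then $\underline H_w\underline H_s=\underline H_{ws}+\sum_{xs<x}\mu(x,w)\underline H_x$.
- **(K3)** If $ws<w$ and $xs>x$, then $h_{x,w}=vh_{xs,w}$. In particular, $\mu(x,w)$ is then $1$ if $x=ws$ and $0$ otherwise.
- **(K4)** $v^{-\ell(w)}\underline H_w\in T_{[1,w]}+\sum_{x<w} q\mathbb Z[q]T_x$.

The automorphism $\varphi$ and the anti-automorphism $\iota:H_w\mapsto H_{w^{-1}}$ permute the $\underline H_w$, and also the $N_w$, in the evident way. By (K3), $\underline H_{\theta(0,0)}=v^4T_{W_0}$.

**Lemma 3.1.** *Let $s\in S$, and let $I\subset W$ be a finite set such that $x\in I$ and $sx<x$ imply $sx\in I$. Then*
$$\underline H_sT_I=v\,(T_{I\cup sI}+q\,T_{I\cap sI}).$$
*The analogous statement holds for right multiplication.*

*Proof.* For $x<sx$ we have $(1+T_s)T_x=T_x+T_{sx}$ and $(1+T_s)T_{sx}=q(T_x+T_{sx})$. The set $I$ contains neither element of this pair, or $x$ alone, or both. ∎

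### 3.2. Products with rectangles

For $k\ge0$ put
$$\mathbf E_k=v^{3k+2}T_{\mathsf E_k},\quad \mathbf W_k=v^{3k+3}T_{\mathsf W_k},\quad \mathbf X_k=v^{3k+1}T_{\mathsf X_k},\quad \mathbf U_k=v^{3k+2}T_{\mathsf U_k},\quad \mathbf G_k=v^{3k+2}T_{\mathsf G_k},$$
and let all five be zero for $k<0$. By Lemma 2.2, the first four are $N_{e_{3k+1}}$, $N_{w_{3k+1}}$, $N_{x_{3k+1}}$ and $N_{u_{3k+1}}$, except that $\mathbf X_0=\mathbf U_0=0$. Inclusion–exclusion gives
$$\mathbf G_k=\mathbf E_k+\mathbf U_k-v\mathbf X_k. \tag{3.1}$$
Put $\mathbf Z_k=\mathbf X_{k+1}+v\mathbf G_{k-1}$, and define
$$\hat{\mathbf E}_k=\sum_{i\ge0}v^i\mathbf E_{k-i},\qquad \hat{\mathbf U}_k=\sum_{i\ge0}v^i\mathbf U_{k-i},\qquad \hat{\mathbf X}_{k+1}=\sum_{i\ge0}v^i\mathbf Z_{k-i}.$$
By (3.1),
$$\hat{\mathbf X}_k=\mathbf X_k+v\big(\mathbf X_{k-1}+\hat{\mathbf E}_{k-2}+\hat{\mathbf U}_{k-2}\big). \tag{3.2}$$

**Proposition 3.2.** *We have $\hat{\mathbf E}_k=\underline H_{e_{3k+1}}$ for $k\ge0$. For $k\ge1$ we have $\hat{\mathbf X}_k=\underline H_{x_{3k+1}}$ and $\hat{\mathbf U}_k=\underline H_{u_{3k+1}}$.*

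*Proof.* Each of these elements lies in $H_w+\sum_x v\mathbb Z[v]H_x$ for the stated $w$. By (K1), only self-duality has to be proved.

Every set $I$ in the table of §2.2 is a union of lower intervals, so Lemma 3.1 applies. Rows 1–4 give
$$\begin{aligned}
\underline H_{s_2}\mathbf E_k&=\mathbf W_k+v\mathbf W_{k-1}, & \underline H_{s_1}\mathbf W_k&=\mathbf X_{k+1}+\mathbf G_k,\\
\underline H_{s_2}\mathbf X_{k+1}&=\mathbf U_{k+1}+\mathbf W_k, & \underline H_{s_2}\mathbf G_k&=\mathbf W_k+v^{-1}\mathbf U_k .
\end{aligned} \tag{3.3}$$
Together with (3.1), these give for $k\ge0$
$$\underline H_{s_1}\underline H_{s_2}\mathbf E_k=\mathbf Z_k+\mathbf E_k+\mathbf U_k,\qquad \underline H_{s_2}\mathbf Z_k=\mathbf U_{k+1}+\underline H_{s_2}\mathbf E_k+\mathbf U_{k-1}. \tag{3.4}$$
For $k\ge1$, rows 5 and 6, and then row 7, give
$$\underline H_{s_0}\mathbf Z_k=\mathbf E_{k+1}+v^{3k+3}(T_{\mathsf B_k}+qT_{\mathsf C_k})+\mathbf E_{k-1}=\mathbf E_{k+1}+\underline H_{s_1}\mathbf U'_k+\mathbf E_{k-1}. \tag{3.5}$$
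For $k=0$, row 5 gives $\underline H_{s_0}\mathbf Z_0=\mathbf E_1+v\mathbf E_0$. This is (3.5) with the extra term $v\mathbf E_0$.

Now replace $k$ by $k-i$ in (3.4) and (3.5), multiply by $v^i$, and sum over $0\le i\le k$. The extra term supplies the last summand $v^{k+1}\mathbf E_0$ of $\hat{\mathbf E}_{k+1}$. We obtain, for all $k\ge0$,
$$\begin{aligned}
\hat{\mathbf X}_{k+1}&=\underline H_{s_1}\underline H_{s_2}\hat{\mathbf E}_k-\hat{\mathbf E}_k-\hat{\mathbf U}_k,\\
\hat{\mathbf U}_{k+1}&=\underline H_{s_2}\hat{\mathbf X}_{k+1}-\underline H_{s_2}\hat{\mathbf E}_k-\hat{\mathbf U}_{k-1},\\
\hat{\mathbf E}_{k+1}&=\underline H_{s_0}\hat{\mathbf X}_{k+1}-\underline H_{s_1}\hat{\mathbf U}'_k-\hat{\mathbf E}_{k-1}.
\end{aligned}$$
Since $\hat{\mathbf E}_0=\underline H_{s_0}\underline H_{s_1}$ and $\hat{\mathbf U}_0=0$, all three families are self-dual by induction. ∎

### 3.3. Products determined by descent sets

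In this subsection $t$ is either of $s_0,s_1$. We use repeatedly that if $ys<y$, the coefficient of $H_y$ in $\underline H_w\underline H_s$ is $v^{-1}h_{y,w}+h_{ys,w}$.

**Lemma 3.3.** *Suppose that $D_R(w)=\{s_0,s_1\}$.*

- *(a) $\underline H_w\underline H_{s_2}=\underline H_{ws_2}+\sum_y\underline H_y$, where $y$ runs over the elements of $\{ws_0,ws_1\}$ with $ys_2<y$.*
- *(b) If $D_R(z)=\{s_2,t\}$, the coefficient of $H_z$ in $\underline H_w\underline H_{s_2}$ is $h_{zt',w}+vh_{zs_2t',w}$.*

*Proof.* An element with right descent $s_2$ lacks one of the descents $s_0,s_1$, so (a) follows from (K2) and (K3). In (b) the coefficient is $v^{-1}h_{z,w}+h_{zs_2,w}$. We have $zt'>z$, and $zs_2t'>zs_2$ by Lemma 2.1(a). Apply (K3) to both terms. ∎

**Lemma 3.4.** *Suppose that $D_R(z)=\{s_2,t'\}$. Then $z<zt<zts_2<zts_2t'$, and*
$$\underline H_z\underline H_t=\underline H_{zt},\qquad \underline H_{zt}\underline H_{s_2}=\underline H_{zts_2}+\underline H_z,\qquad \underline H_{zts_2}\underline H_{t'}=\underline H_{zts_2t'}+\underline H_{zt}.$$

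*Proof.* The inequalities follow from $D_R(zt)=\{s_0,s_1\}$ and Lemma 2.1(a).

An element $y$ with $yt<y$ lacks one of the descents $s_2,t'$. So, by (K3), only $zs_2$ and $zt'$ could contribute to the sum (K2) for $\underline H_z\underline H_t$. Neither has $t$ as a descent: the first by Lemma 2.1(a), the second because $t$ and $t'$ commute. This proves the first identity. The second follows from Lemmas 3.3(a) and 2.1(b).

By (K2) and (K3), the third identity holds provided $\mu(y,zts_2)=0$ whenever $D_R(y)=\{s_2,t'\}$. For such $y$, the second identity, Lemma 3.3(b) and the first identity give
$$h_{y,zts_2}=h_{yt,zt}+vh_{ys_2t,zt}-h_{y,z}=v^{-1}h_{yt,z}+vh_{ys_2t,zt}.$$
By Lemma 2.1(b), $ytt'$ is the shortest element of $yt\langle s_2,t'\rangle$. Thus $yt$ is three steps below the longest element of this coset, and $h_{yt,z}\in v^3\mathbb Z[v]$ by (K3). Also $ys_2\ne z$, because $s_2$ is a descent of both $y$ and $z$. Hence $h_{ys_2t,zt}\in v\mathbb Z[v]$, and so $h_{y,zts_2}\in v^2\mathbb Z[v]$. ∎

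### 3.4. Products with octagons

For $\lambda\in P$ put $\mathbf M_\lambda=v^{4+\lambda_1+2\lambda_2}T_{\Omega_\lambda}$. By (2.2),
$$\mathbf M_{-1,n}=v^2\mathbf M_{1,n-2},\qquad \mathbf M_{m,-1}=v^2\mathbf M_{m-2,0},\qquad \mathbf M_{-1,0}=0. \tag{3.6}$$
From now on $\epsilon$ runs over $\{\pm1\}^2$.

**Lemma 3.5.** *For $\lambda\in P^+$ we have $\underline H_{\theta(0,0)}\,\varphi(\mathbf M_\lambda)=(v+v^{-1})\sum_\epsilon\mathbf M_{\lambda+\epsilon}$.*

*Proof.* Let $f:P\to\{0,1\}$ be the indicator function of $\Omega_\lambda$. It is $W_0$-invariant, so $\varphi(\Omega_\lambda)$ is the translate $\Omega_\lambda+(1,1)$.

In the basis $\{T_x\}$, both sides of the identity have coefficients that are constant on cosets $W_0x$. We may therefore compare them at an $x$ that is shortest in its coset. This alcove lies in the chamber $0<p_1<p_2$. Let $r\in P^+$ be its vertex of parity opposite to that of $\lambda$.

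For $\sigma\in W_0$ we have $T_{W_0}T_{\sigma x}=q^{\ell(\sigma)}T_{W_0}T_x$. Hence the coefficient of $T_x$ in $v^4T_{W_0}T_{\varphi(\Omega_\lambda)}$ is
$$v^4\sum_{\sigma\in W_0}q^{\ell(\sigma)}f\big(\sigma r-(1,1)\big)=v^4\sum_{\sigma\in W_0}q^{\ell(\sigma)}f\big(r-\sigma(1,1)\big)=(v+v^{-1})\sum_\epsilon v^{\epsilon_1+2\epsilon_2}f(r-\epsilon).$$
For the last equality, note that $s_2$ fixes $(1,1)$, while $1$, $s_1$, $s_2s_1$, $s_1s_2s_1$ send it to $(1,1)$, $(-1,1)$, $(1,-1)$, $(-1,-1)$. Lemma 2.4 finishes the proof. ∎

## 4. The Kazhdan–Lusztig basis in the big region

### 4.1. The elements $\theta(m,n)$

For $(m,n)\in\mathbb N^2$ define
$$\hat H_{m,n}=\sum_{(i,j)\in\operatorname{Supp}(m,n)}v^{(m-i)+2(n-j)}\mathbf M_{i,j}.$$
Let $\rho=(1,3)$, and consider the action $\sigma\cdot\lambda=\sigma(\lambda+\rho)-\rho$ of $W_0$ on $P$. Each free orbit meets $P^+$ exactly once, and the other orbits consist of points fixed by reflections. So $\lambda\mapsto\hat H_\lambda$ extends uniquely to $P$ with $\hat H_{\sigma\cdot\lambda}=\det(\sigma)\hat H_\lambda$. Explicitly,
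$$\hat H_{-2-m,\,m+n+1}=-\hat H_{m,n}=\hat H_{m+2n+2,\,-2-n}.$$
In particular, for all $m,n\in\mathbb Z$,
$$\hat H_{-1,n}=\hat H_{m,-1}=0,\quad \hat H_{-2,n}=-\hat H_{0,n-1},\quad \hat H_{-3,n}=-\hat H_{1,n-2},\quad \hat H_{m,-2}=-\hat H_{m-2,0}. \tag{4.1}$$

**Lemma 4.1.** *For $(m,n)\in\mathbb N^2$,*
$$\underline H_{\theta(0,0)}\,\varphi(\hat H_{m,n})=(v+v^{-1})\big(\hat H_{m+1,n}+\hat H_{m-1,n+1}+\hat H_{m+1,n-1}+\hat H_{m-1,n}\big).$$

*Proof.* The four terms on the right are the $\hat H_{\lambda+\epsilon}$ for $\lambda=(m,m+2n)$. For all $m,n\in\mathbb Z$ put
$$\mathbf M^*_{m,n}=\hat H_{m,n}-v^2\hat H_{m-2,n}-v^2\hat H_{m,n-1}+v^4\hat H_{m-2,n-1}.$$
We claim that $\mathbf M^*$ and $\mathbf M$ agree at $\lambda$ and at every $\lambda+\epsilon$, for all $\lambda\in P^+$.

For $m\ge0$ and $n\ge-1$, the definition of $\operatorname{Supp}$ and (4.1) give
$$\hat H_{m,n}-v^2\hat H_{m-2,n}=\sum_{j=0}^nv^{2j}\mathbf M_{m,n-j}.$$
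(For $m=0$ the left side is $\hat H_{0,n}+v^2\hat H_{0,n-1}$.) Hence $\mathbf M^*=\mathbf M$ on $P^+$. Next, (4.1) gives
$$\mathbf M^*_{-1,n}=v^2\hat H_{1,n-2}-v^4\hat H_{1,n-3}=v^2\mathbf M^*_{1,n-2},\qquad \mathbf M^*_{m,-1}=v^2\hat H_{m-2,0}-v^4\hat H_{m-4,0}=v^2\mathbf M^*_{m-2,0},$$
and $\mathbf M^*_{-1,0}=-v^2\hat H_{-3,0}=v^2\hat H_{1,-2}=0$. Thus $\mathbf M^*$ obeys the rules (3.6). These rules express the value at any $\lambda+\epsilon$ through values on $P^+$, so the claim follows.

By Lemma 2.3 the $\mathbf M_\lambda$, $\lambda\in P^+$, are linearly independent. By unitriangularity the $\hat H_\lambda$, $\lambda\in P^+$, form a basis of their span. Define a linear operator $\Lambda$ on this span by
$$\Lambda\hat H_\lambda=\sum_\epsilon\hat H_{\lambda+\epsilon}\qquad(\lambda\in P^+).$$
Since $W_0$ permutes the $\epsilon$, both sides are antisymmetric in $\lambda$, so the equation holds for all $\lambda\in P$. Consequently $\Lambda\mathbf M^*_\lambda=\sum_\epsilon\mathbf M^*_{\lambda+\epsilon}$.

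By the claim and Lemma 3.5, the linear maps $(v+v^{-1})\Lambda$ and $\underline H_{\theta(0,0)}\varphi(\,\cdot\,)$ agree on the basis $\{\mathbf M_\lambda\}_{\lambda\in P^+}$. They therefore agree on $\hat H_{m,n}$. ∎

*Proof of (1.1).* We first show that $\hat H_{m,0}=\underline H_{\theta(m,0)}$. Put $t=t_m$.

The alcoves of $I=\Omega_{m,0}$ tile the square $Q=[-m-1,m+1]^2$, which contains $\Delta$ and is bounded by $t$-walls. So the right-hand version of Lemma 3.1 applies to $I$ and $t$. At a mixed vertex inside $Q$, all four alcoves belong to $I$. At a mixed vertex on the boundary of $Q$, two belong to $I$ and the other two are their $t$-neighbours. Thus $I\cup It=\mathsf U_{m+1}$ and $I\cap It=\mathsf U_m$, whence
$$\mathbf M_{m,0}\underline H_t=\mathbf U_{m+1}+v\mathbf U_m .$$
Apply this to each term of $\hat H_{m,0}=\sum_{0\le 2i\le m}v^{2i}\mathbf M_{m-2i,0}$. By Proposition 3.2, (2.1) and Lemma 3.4,
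$$\hat H_{m,0}\underline H_t=\hat{\mathbf U}_{m+1}=\underline H_{\theta(m,0)t}=\underline H_{\theta(m,0)}\underline H_t .$$
Write $\hat H_{m,0}-\underline H_{\theta(m,0)}=\sum_x c_xT_x$. By (K3), $c_x$ is constant on cosets $x\langle s_2,t'\rangle$. If some $c_x$ were nonzero, a longest such $x$ would have $D_R(x)=\{s_2,t'\}$. Then $T_{xt}$ would have coefficient $vc_x\ne0$ in the product of this difference with $\underline H_t$, which is zero. So the difference vanishes.

Next, Lemma 4.1 applied at $(m+1,n)$ expresses $\hat H_{m,n+1}$, with self-dual coefficients, through elements whose second index is $n$ or $n-1$. By induction on $n$, every $\hat H_{m,n}$ is self-dual. Lemma 2.3 and (K1) now give $\hat H_{m,n}=\underline H_{\theta(m,n)}$.

Finally,
$$v^{-\ell(\theta(m,n))}\hat H_{m,n}=\sum_{(i,j)\in\operatorname{Supp}(m,n)}q^{(m-i)+(n-j)}T_{\Omega_{i,j}}.$$
Reducing modulo $q$ and using (K4), we get $\Omega_{m,n}=[1,\theta(m,n)]$. Thus $\mathbf M_{m,n}=N_{\theta(m,n)}$ for all $(m,n)\in\mathbb N^2$, and (1.1) follows. ∎

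### 4.2. The rest of the big region

*End of the proof of Theorem 1.1.* Lemma 3.4 with $z=\theta(m,n)$ and $t=t_m$ gives $\underline H_{\theta(m,n)y}=\underline H_{\theta(m,n)}Y$. It also shows that lengths add in $\theta(m,n)y$, so this element has left descent set $\{s_1,s_2\}$. Now apply Lemma 3.4 with $z=(\theta(m,n)y)^{-1}$ and $t=s_0$, and then apply $\iota$. This gives $\underline H_{x\theta(m,n)y}=X\underline H_{\theta(m,n)y}$, and shows that lengths add in $x\theta(m,n)y$. ∎

## 5. The Kazhdan–Lusztig basis in the thick region

Lemmas 3.3(a), 2.2 and 2.1(c) show that
$$\underline H_y\underline H_{s_2}=\underline H_{ys_2}\qquad\text{for } y=e_{3k+1},\ w_{3k+1},\ x_{3k+4},\ x'_{3k+4}\quad(k\ge0). \tag{5.1}$$

### 5.1. North and south

*Proof of Theorem 1.2.* Formula (1.2) is Proposition 3.2 with (3.2) written out, and (1.3) is a case of (5.1).

Fix $k\ge2$ and $t\in\{s_0,s_1\}$, and put $\xi=x_{3k+1}$. By Lemma 2.1(a), (K2) and (K3),
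$$\underline H_{\xi s_2}\underline H_t=\underline H_{\xi s_2t}+\underline H_\xi+\sum_{D_R(z)=\{s_2,t\}}\mu(z,\xi s_2)\,\underline H_z .$$
By (2.1), $\xi s_2t$ is $\bar x_{3k+3}$ for $t=t_k$ and $x_{3k+3}$ for $t=t_k'$. By (1.3) and Lemma 3.3(b), the coefficients in the sum are
$$\mu(z,\xi s_2)=\delta_{z,\,\xi t's_2}+\mu(zt',\xi). \tag{5.2}$$

Consider the first term of (5.2). For $t=t_k$ we have $\xi t's_2=x_{3k}s_2=\theta(k-1,0)$. For $t=t_k'$ we have $\xi t's_2=\bar x_{3k}s_2=s_1s_2s_0\theta(k-2,0)$. In both cases this element has right descent set $\{s_2,t\}$, so it contributes.

For the second term we need $\mu(y,\xi)$ when $D_R(y)=\{s_0,s_1\}$. By (3.2), this number is $1$ if $y$ is covered by $\xi$ or is one of $x_{3k-2}$, $e_{3k-5}$, $u_{3k-5}$, the last only for $k\ge3$. Otherwise it is $0$.

The rectangle $\mathsf X_k$ is the union of $\mathsf W_{k-1}$, $\mathsf B_{k-1}$ and the single coset at the vertex $(-k,1-k)$. By Lemma 2.2, the first two sets are lower intervals of elements of length $3k$, so that coset is $\xi\langle s_0,s_1\rangle$. Hence the elements covered by $\xi$ with right descent set $\{s_0,s_1\}$ are $w_{3k-2}$ and $s_1u'_{3k-2}$.

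By Lemma 2.1(c), none of $w_{3k-2}$, $x_{3k-2}$, $e_{3k-5}$ has the form $zt'$ with $zs_2<z$. The two remaining elements are
$$s_1u'_{3k-2}=s_1\theta'(k-2,0)\,t_k',\qquad u_{3k-5}=\theta(k-3,0)\,t_k' .$$
Both $s_1\theta'(k-2,0)$ and $\theta(k-3,0)$ have right descent set $\{s_2,t_k\}$, so each contributes once when $t=t_k$. By Lemma 2.1(b), these two elements $y$ satisfy $yt_ks_2>yt_k$, so there is no contribution when $t=t_k'$. This proves (1.4) and (1.5). ∎

The formulas for the south are the images of these under $\varphi$.

### 5.2. East and west

*Proof of Theorem 1.3.* From (2.1), for $k\geq 0$,
$$e_{3k+1}^{-1}=e_{3k+1},\qquad e_{3k+2}^{-1}=w_{3k+1},\qquad e_{3k+3}^{-1}=\varphi^{k+1}(x_{3k+4}).$$
So applying $\iota$ to (5.1) gives $\underline H_{s_2}\underline H_{e_n}=\underline H_{w_n}$ for all $n\ge1$.

The formula for $e_{3k+1}$ is part of Proposition 3.2. By (5.1) and (3.3),
$$\iota(\underline H_{e_{3k+2}})=\underline H_{s_2}\hat{\mathbf E}_k=\mathbf W_k+2\sum_{i=1}^kv^i\mathbf W_{k-i},$$
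which is the formula for $e_{3k+2}$.

For $e_{3k+3}$, apply $\iota\varphi^{k+1}$ to
$$\underline H_{x_{3k+4}}=\mathbf X_{k+1}+v\mathbf X_k+\sum_{i=1}^kv^i(\mathbf E_{k-i}+\mathbf U_{k-i}).$$
This map sends $x_{3k+4}$ to $e_{3k+3}$ and $x_{3k+1}$ to $e'_{3k}$, and it fixes every $e_{3j+1}$. Since $\theta(m,0)^{-1}=\varphi^m(\theta(m,0))$ and $t_m=\varphi^m(s_0)$, it sends $u_{3(k-i)+1}$ to $\varphi^i(s_0\theta(k-i-1,0))$ for $1\le i<k$. The term $\mathbf U_0$ is zero. The result is the stated formula. ∎
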